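\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
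\newtheorem{Remark}[Theorem]{Remark}

\title{The First Connes' Formula for the Landau Hamiltonian:\\ Optimal Domain and Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Nittis and Sandoval proved the first Connes' formula for a magnetic Dirac operator with compact resolvent and for non-random operators with Schwartz kernel. We determine the exact domain of this formula and extend it to arbitrary ergodic disorder. Without disorder, the squared quantized differential of a bounded magnetic operator is in the Dixmier ideal if and only if the gradient is square integrable, and then a Weyl law holds. With disorder the formula acquires new terms. It holds in mean on the whole Sobolev space, and almost surely under an $L^2\log\log L$ condition. A counterexample shows that the almost sure statement is false on the whole Sobolev space. We also express the trace per unit volume as a Dixmier trace on its entire ideal of definition, which answers questions of De Nittis--Sandoval and Belmonte--De Nittis.

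\medskip
\noindent\emph{Key words:} Landau Hamiltonian; Dixmier trace; first Connes' formula; Weyl law; disorder.

\noindent\emph{MSC:} 81R60; 58B34; 47B10; 81V70.
\end{abstract}

\section{Introduction}

The \emph{quantum Hall effect} owes its plateaux to disorder. In the theory of Bellissard, van Elst and Schulz-Baldes \cite{BES}, localization enters as a regularity property: the Fermi projection belongs to a \emph{noncommutative Sobolev space}. The link with Connes' quantized calculus \cite{Connes} is the \emph{first Connes' formula}, which computes the Sobolev seminorm of an operator as a Dixmier trace. The formula is therefore needed for operators that are random and not smooth.

For the continuous Landau Hamiltonian, De Nittis and Sandoval \cite{DS} introduced the \emph{magnetic Dirac operator} and its phase,
\[
D:=\frac1{\sqrt2}\sum_{j=1}^4Z_j\otimes\gamma_j,\qquad R:=(D^2+\varepsilon)^{1/2},\qquad F:=DR^{-1},\qquad\varepsilon>0,
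\]
on $L^2(\R^2)\otimes\C^4$. Here $(Z_1,\dots,Z_4):=(K_1,K_2,G_1,G_2)$ are the magnetic momenta and their duals, and the $\gamma_j$ are Clifford generators. Up to a constant matrix, $D^2$ is the harmonic oscillator $Q$, so $D$ has compact resolvent. Let $\dd A:=[F,A\otimes\mathbf 1_4]$ and $\nabla_j:=-\ii[x_j,\cdot\,]$. Let $\ell$ be the magnetic length, $\mathcal T$ the trace per unit volume, and $\tau:=2\pi\ell^2\mathcal T$. The main formula of \cite{DS} is\footnote{This is \cite[Theorem 3.15]{DS}. In terms of $\mathcal T$ the constant is $4\pi$. The restatement in \cite[Theorem 1.3]{DS} has $2\pi$ instead.}
\begin{equation}\label{eq:DS}
\Tr_{\rm Dix}\big((\dd A)^*\dd A'\big)=\frac2{\ell^2}\,\tau\big(\nabla(A)^*\cdot\nabla(A')\big),
\end{equation}
for non-random $A,A'$ with Schwartz kernel. The same paper proves $\tau(A)=\Tr_{\rm Dix}(Q^{-1}A)$ on a subset of the ideal of definition of $\tau$, and asks whether this holds on the whole ideal \cite[Remark 2.29]{DS}.

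Later work has kept similar restrictions. The second Connes' formula was proved in \cite{DS2} on the same Schwartz algebra. Belmonte and De Nittis obtained residue formulas for $\tau$ on the whole non-random ideal \cite{BD1}. In \cite{BD2} they proved the averaged identity $\tau(A)=\E[\Tr_{\rm Dix}(Q^{-1}A_\omega)]$ for a class of random operators with $\ell^1$ coefficients. There the extension to the whole ideal is listed as unresolved, even without disorder, and so is the use of $D$ in the presence of potentials. For Dirac operators with \emph{non-compact} resolvent more is known. Sobolev criteria and singular value asymptotics are available on Euclidean space \cite{LMSZ,FSZ}, and there are related results on its noncommutative deformations \cite{MSX,PWZ}. Semifinite methods for disordered systems are developed in \cite{BR,SS}. These results do not cover $D$.

Let us describe our setting; the details are in Section~\ref{sec:bg}. Fix an ergodic action of $\R^2$ on a probability space $(\Omega,\mathbb P)$, and let $\M$ be the von Neumann algebra of bounded \emph{covariant} families $A=\{A_\omega\}$. When $\Omega$ is a point, $\M$ is the magnetic algebra $\M_B$ of \cite{DS}. There are four derivations $\delta_j:=-\ii[Z_j,\cdot\,]$, and
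\begin{equation}\label{eq:nabla}
\nabla_1=\ell(\delta_2-\delta_3),\qquad\nabla_2=\ell(\delta_4-\delta_1).
\end{equation}
The derivations $\delta_3,\delta_4$ differentiate along the flow on $\Omega$, so they vanish on non-random operators. The \emph{Sobolev space} $\W$ consists of the $A\in\M$ with four weak derivatives in $\LL^2:=L^2(\M,\tau)$. We do not require $A\in\LL^2$. On $\W$ we define the \emph{energy form}
\[
\En(A,A'):=\sum_{j=1,2}\tau\big(\delta_j(A)^*\delta_j(A')\big)+\frac12\sum_{j=3,4}\tau\big(\delta_j(A)^*\delta_j(A')\big).
\]
Put $\En(A):=\En(A,A)$, and $\En(A):=+\infty$ if $A\notin\W$. Finally, let $\mu_n(T)$ be the singular values of $T$, and
\[
\nn(t;T):=\#\{n\mid\mu_n(T)>t\},\qquad\Gamma_N(T):=\frac1{\log N}\sum_{n<N}\mu_n(T).
\]
The Dixmier ideal $\mathfrak S^{1^+}$ is defined by $\sup_{N>1}\Gamma_N(T)<\infty$.

\begin{Theorem}[first Connes' formula]\label{thm:main}
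Let $A\in\M$.
\begin{itemize}
\item[$(1)$] Almost surely,
\[
\liminf_{N\to\infty}\Gamma_N\big(|\dd A_\omega|^2\big)=2\En(A)\in[0,+\infty].
\]
In particular $A\in\W$ whenever $|\dd A_\omega|^2\in\mathfrak S^{1^+}$ with positive probability.
\item[$(2)$] If $A\in\W$, then $t^2\,\E\,\nn(t;\dd A_\omega)\le C\En(A)$ for all $t>0$, and
\[
\lim_{t\to0}t^2\,\nn(t;\dd A_\omega)=\lim_{N\to\infty}\Gamma_N\big(|\dd A_\omega|^2\big)=2\En(A)\qquad\text{in }L^1(\Omega,\mathbb P).
\]
\item[$(3)$] If $A\in\W$ and
\begin{equation}\label{eq:loglog}
\tau\big(|\delta_jA|^2\log\log(\e^\e+|\delta_jA|)\big)<\infty,\qquad j=1,\dots,4,
\end{equation}
then $\Gamma_N(|\dd A_\omega|^2)\to2\En(A)$ almost surely. For two such elements, $(\dd A_\omega)^*\dd A'_\omega$ is almost surely a measurable element of $\mathfrak S^{1^+}$, and
\[
\Tr_{\rm Dix}\big((\dd A_\omega)^*\dd A'_\omega\big)=2\En(A,A').
\]
\end{itemize}
\end{Theorem}

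In general $\En(A)$ is not $\ell^{-2}\tau(|\nabla A|^2)$, so \eqref{eq:DS} does not survive unchanged in the presence of disorder (Remark~\ref{rk:new}). For a Fermi projection, however, $\En$ is finite exactly when the localization length is finite (Corollary~\ref{cor:fermi}). When $\Omega$ is a point, $\LL^2$ is the ideal $\mathscr L_B^2\subset\M_B$ of \cite{DS}, and \eqref{eq:loglog} is automatic. Theorem~\ref{thm:main} then takes the following form.

\begin{Corollary}\label{cor:clean}
For $A\in\M_B$ the following are equivalent:
\begin{itemize}
\item[$(1)$] $\nabla_1A,\nabla_2A\in\mathscr L^2_B$;
\item[$(2)$] $\sup_n n\,\mu_n(\dd A)^2<\infty$;
\item[$(3)$] $|\dd A|^2\in\mathfrak S^{1^+}$.
\end{itemize}
In this case $n\,\mu_n(\dd A)^2\to2\ell^{-2}\tau(|\nabla A|^2)$, and \eqref{eq:DS} holds for any two such operators.
\end{Corollary}

It is natural to expect the almost sure formula on all of $\W$, as stated for lattice models in \cite[Theorem 9]{BES}. For the operator $D$ this is false.

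\begin{Theorem}\label{thm:counter}
There are an ergodic system and a projection $A\in\W$ with $\tau(A)<\infty$ such that, almost surely, $|\dd A_\omega|^2\notin\mathfrak S^{1^+}$.
\end{Theorem}

The obstruction is a logarithmically averaged form of the $L^1$ counting problem of ergodic theory. Our construction follows the idea of nested scales by which Assani, Buczolich and Mauldin answered that problem negatively \cite{ABM}. Condition \eqref{eq:loglog} parallels the positive result of Demeter and Quas \cite{DQ}.

The last result concerns the trace per unit volume. Let $\mathscr I\subset\M$ be the ideal of definition of $\tau$, and let $Q_\lambda:=Q+\lambda$ with $\lambda>-1$.

\begin{Theorem}\label{thm:trace}
\begin{itemize}
\item[$(1)$] If $0\le A\in\M$, then $\Gamma_N\big(Q_\lambda^{-1/2}A_\omega Q_\lambda^{-1/2}\big)\to\tau(A)\in[0,+\infty]$ almost surely. Hence for every $A\in\mathscr I$, almost surely,
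\[
\tau(A)=\Tr_{\rm Dix}\big(Q_\lambda^{-1/2}A_\omega Q_\lambda^{-1/2}\big)=\tfrac14\Tr_{\rm Dix}\big(R^{-1}(A_\omega\otimes\mathbf 1_4)R^{-1}\big),
\]
and both operators are measurable.
\item[$(2)$] If $\Omega$ is a point, then $Q_\lambda^{-1}A$ and $AQ_\lambda^{-1}$ are measurable with Dixmier trace $\tau(A)$, for every $A\in\mathscr I=(\mathscr L_B^2)^2$.
\item[$(3)$] For a translation flow on the circle there is a projection $A\in\mathscr I$ such that $Q_\lambda^{-1}A_\omega\notin\mathfrak S^{1^+}$ for every $\omega$.
\end{itemize}
\end{Theorem}

Item (2) answers the question of \cite{DS}. Items (1) and (3) answer that of \cite{BD2}: the formula holds on the whole ideal in symmetric form, and fails in one-sided form. The same need for symmetrization is known for Connes' integral on manifolds \cite{LSZ}.

One point remains open. Theorem~\ref{thm:counter} shows that \eqref{eq:loglog} cannot be dropped, but we do not know the weakest integrability condition that can replace it.

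\subsection*{Structure of the paper}
Section~\ref{sec:bg} sets up the covariant algebra, its integration theory and its differential structure. It contains the proof of Theorem~\ref{thm:trace}. Section~\ref{sec:fred} studies the quantized differential and proves Theorems~\ref{thm:main} and~\ref{thm:counter}. Appendices~\ref{appA} and~\ref{appB} contain an ergodic lemma and two singular value estimates. They use only Sections~\ref{sec:landau}--\ref{sec:sing}.

\section{Background material}\label{sec:bg}

Throughout, $C$ and $c$ are positive constants that may depend on $\varepsilon$, $\lambda$ and $\ell$. We write $T$ for $T\otimes\mathbf 1_4$.

\subsection{The Landau Hamiltonian}\label{sec:landau}

We follow the conventions of \cite[Sections 2.1 and 3.1]{DS}:
\[
K_1=-\ii\ell\partial_1-\frac{x_2}{2\ell},\quad K_2=-\ii\ell\partial_2+\frac{x_1}{2\ell},\quad
G_1=-\ii\ell\partial_2-\frac{x_1}{2\ell},\quad G_2=-\ii\ell\partial_1+\frac{x_2}{2\ell}.
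\]
Thus $[K_1,K_2]=[G_1,G_2]=-\ii$ and $[K_i,G_j]=0$. Also $x_1=\ell(K_2-G_1)$ and $x_2=\ell(G_2-K_1)$. The ladder operators are $\fa^\pm=(K_1\pm\ii K_2)/\sqrt2$ and $\fb^\pm=-(G_1\pm\ii G_2)/\sqrt2$.

The Laguerre basis $\psi_{n,m}$ identifies $L^2(\R^2)$ with $\ell^2(\N_0)\otimes\ell^2(\N_0)$. The $K_j$ act on the first factor. The $G_j$ and the dual magnetic translations $V(a):=\e^{-\ii(a_1G_2+a_2G_1)/\ell}$ act on the second. Let $\mathcal F$ be the linear span of the $\psi_{n,m}$. Let $\Pi_n$ and $P_m$ be the projections that fix the first and the second index, respectively. The letter $\Pi$ always denotes a finite sum $\Pi_0+\dots+\Pi_{n-1}$. Put
\[
\mathsf N:=\sum_nn\,\Pi_n,\qquad\Lambda:=\sum_m\sqrt{m+1}\,P_m,\qquad S:=\Lambda^{-1}\fb^-.
\]
Then $S$ is the backward shift in $m$, the Landau Hamiltonian is $\mathsf N+\frac12$, and $Q=\mathsf N+\Lambda^2$. We write $S_k:=S^k$ and $S_{-k}:=(S^*)^k$ for $k\ge0$.

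One has $D=D_K+D_G$ with
\begin{equation}\label{eq:DKG}
\begin{aligned}
D_K&=\tfrac12\big(\fa^+\otimes(\gamma_1-\ii\gamma_2)+\fa^-\otimes(\gamma_1+\ii\gamma_2)\big),\\
D_G&=-\tfrac12\big(\fb^-\otimes(\gamma_3+\ii\gamma_4)+\fb^+\otimes(\gamma_3-\ii\gamma_4)\big).
\end{aligned}
\end{equation}
Moreover $D^2=Q+\varpi$, where $\varpi=-\frac\ii2(\gamma_1\gamma_2+\gamma_3\gamma_4)$ has eigenvalues $0,0,\pm1$. Hence $D$ has an eigenbasis in $\mathcal F\otimes\C^4$. The operator $R$ commutes with all $\Pi_n$ and $P_m$, and $\Lambda R^{-1}$ is bounded.

We also use the coherent projections $P^z:=V(a_z)P_0V(a_z)^*$, $z\in\C$. The real-linear bijection $z\mapsto a_z$ is defined by $V(a_z)=\e^{z\fb^+-\bar z\fb^-}$. These projections satisfy $\fb^-P^z=zP^z$ and $\int P^z\,\dd^2z/\pi=\mathbf 1$.

\subsection{The von Neumann algebra of covariant operators}

Let $(\Omega,\mathbb P)$ be a standard probability space with a measurable, measure preserving, ergodic action $\ft$ of $\R^2$. The algebra $\M$ consists of the essentially bounded measurable families of operators on $L^2(\R^2)$ such that, for every $a\in\R^2$,
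\[
V(a)A_\omega V(a)^*=A_{\ft_a\omega}\qquad\text{almost surely.}
\]
Its non-random elements form the commutant $\M_B=\mathscr B(\ell^2)\otimes\mathbf 1$ of the $V(a)$. For $A\ge0$, write $\E[A_\omega]=\bar A\otimes\mathbf 1$ and define
\begin{equation}\label{eq:tau}
\tau(A):=\Tr\bar A=\E\Tr(P_mA_\omega P_m)\qquad\text{for any }m.
\end{equation}
By covariance, $\tau(A^*A)=\int\E\|P^zA_\omega P_0\|_\HS^2\,\dd^2z/\pi$ is unchanged by $A\mapsto A^*$. So $\tau$ is a faithful normal semifinite trace, with $\tau(\Pi_n)=1$. It is $2\pi\ell^2$ times the trace per unit volume (apply \cite[Lemma 2.23]{DS} to $\E[A_\omega]$; see also \cite{Lenz,BD2}). The automorphisms $\beta_a(A):=V(a)AV(a)^*$ preserve $\tau$ and act strongly continuously on $\LL^2$.

Let $\|\cdot\|_2$ be the norm of $\LL^2$. For $X\in\M\cap\LL^2$, formula \eqref{eq:tau} gives $\E\|X_\omega\psi\|^2\le\|X\|_2^2\|\psi\|^2$. By continuity, every $X\in\LL^2$ therefore has matrix elements $\langle\psi',X_\omega\psi\rangle\in L^2(\Omega)$.

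For $0\le X\in\M$ put $y_m(X):=\Tr(P_mX_\omega P_m)$. For $0\le X\in L^1(\M,\tau)$, define $y_m(X)$ as the supremum over the spectral truncations of $X$. If $\tau(X)<\infty$, Lemma~\ref{lem:erg} and partial summation give
\begin{equation}\label{eq:logmean}
\frac1{\log N}\sum_{m<N}\frac{y_m(X)}{m+u}\longrightarrow\tau(X)\qquad\text{almost surely, for all }u>0.
\end{equation}

\subsection{Singular values}\label{sec:sing}

For a bounded operator $T$, let $\mu_n(T)$ be its distance from the operators of rank at most $n$. We use the following standard facts \cite{Simon}. The quantities
\[
\sigma_N(T):=\sum_{n<N}\mu_n(T),\qquad\|T\|_{(N)}:=\sigma_N(T^*T)^{1/2}
\]
are weakly lower semicontinuous norms. They are invariant under adjoints and do not increase under multiplication by contractions. One has
\[
\nn(s+t;T+T')\le\nn(s;T)+\nn(t;T'),\qquad\nn(st;TT')\le\nn(s;T)+\nn(t;T').
\]
The functional
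\[
\mathcal J_t(T):=\sup_{N\ge0}\big(\sigma_N(T)-Nt\big)=\int_t^\infty\nn(s;T)\,\dd s
\]
is lower semicontinuous too, and $\nn(2t;T)\le\mathcal J_t(T)/t$.

If $T\ge0$ and $\Gamma_N(T)$ has a finite limit, then $T$ is measurable and this limit is $\Tr_{\rm Dix}(T)$. The measurable operators form a closed subspace of $\mathfrak S^{1^+}$, on which $\Tr_{\rm Dix}$ is continuous \cite{Connes}.

\subsection{Integration theory and Dixmier trace}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
(1) Let $T:=Q_\lambda^{-1/2}A_\omega Q_\lambda^{-1/2}$ and $\Pi=\Pi_0+\dots+\Pi_{n-1}$. Testing on the $\psi_{j,m}$ with $j<n$ and $m<N$ gives
\[
\sigma_{nN}(T)\ge\sum_{m<N}\frac{y_m(\Pi A\Pi)}{m+n+\lambda}.
\]
By \eqref{eq:logmean}, $\liminf\Gamma_N(T)\ge\tau(\Pi A\Pi)$, and this increases to $\tau(A)$ with $n$.

Suppose $\tau(A)<\infty$ and let $E:=\sum_{m<N}P_m$. Then
\begin{align*}
\sigma_N(T)^{1/2}=\big\|A_\omega^{1/2}Q_\lambda^{-1/2}\big\|_{(N)}
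&\le\big\|A_\omega^{1/2}Q_\lambda^{-1/2}E\big\|_\HS+\sqrt N\,\big\|A_\omega^{1/2}Q_\lambda^{-1/2}(\mathbf 1-E)\big\|\\
&\le\Big(\sum_{m<N}\frac{y_m(A)}{m+1+\lambda}\Big)^{1/2}+\|A\|^{1/2}.
\end{align*}
Hence $\limsup\Gamma_N(T)\le\tau(A)$. The ideal $\mathscr I$ is spanned by its positive elements. Finally, $R^2$ is a direct sum of four operators of the form $Q_\lambda$.

(2) Write $A=\bar A\otimes\mathbf 1$ with $\bar A$ of trace class. Then $Q_\lambda^{-1}A=(Q_\lambda^{-1}\Lambda^2)(\bar A\otimes\Lambda^{-2})$, and the first factor is bounded. Expanding $\bar A$ in rank one operators gives
\[
\sigma_N(Q_\lambda^{-1}A)\le C\Tr|\bar A|\,(1+\log N).
\]
So $\bar A\mapsto Q_\lambda^{-1}A$ is continuous from the trace class to $\mathfrak S^{1^+}$. The claim holds when $\bar A$ is a matrix unit \cite[Corollary 2.26]{DS}, and it follows in general by density. Taking adjoints gives the claim for $AQ_\lambda^{-1}$.

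(3) Let $\Omega=\R/\Z$ and $\ft_a\omega=\omega+a_1/\ell$. Put $d_n:=(n+1)^{-3/2}$ and $E_n:=j_n^{-1}(\Z+[0,d_n))\subset\R$, with integers $j_n$ to be chosen. Since $V(a)G_1V(a)^*=G_1+a_1/\ell$, the family
\[
A_\omega:=\sum_n\Pi_n\,1_{E_n}(G_1+\omega)
\]
is a projection in $\M$, with $\tau(A)=\sum d_n<\infty$.

As $j_n\to\infty$, the operator $1_{E_n}(G_1+\omega)$ tends weakly to $d_n\mathbf 1$, uniformly in $\omega$. So we can choose $j_n$ such that $\|A_\omega\psi\|^2\ge\frac12d_n\|\psi\|^2$ on the span of $\psi_{n,0},\dots,\psi_{n,n}$. This span is invariant under $Q_\lambda^{-1}$. Thus the $n$-th block of $A_\omega Q_\lambda^{-1}$ has $n+1$ singular values at least $c(n+1)^{-7/4}$. Summing over $n<k$ gives $\sigma_{k^2}(A_\omega Q_\lambda^{-1})\ge ck^{1/4}$. The adjoint has the same singular values.
\end{proof}

\subsection{Differential structure}\label{sec:diff}

Let $\A$ be the $*$-algebra of \emph{smooth elements}: those $B\in\M$ such that $B=\Pi B\Pi$ for some $\Pi$, and $a\mapsto\beta_a(B)$ is $C^\infty$ in norm. It is contained in $\mathscr I$ and is dense in $\LL^2$. The $\delta_j=-\ii[Z_j,\cdot\,]$ are derivations of $\A$. They commute with $\beta_a$ and satisfy $\tau\circ\delta_j=0$.

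\begin{Definition}
For $A\in\M$ and $X\in\LL^2$, we write $\delta_jA=X$ if $\tau(XB)=-\tau(A\,\delta_jB)$ for all $B\in\A$. The space $\W$ consists of the $A\in\M$ for which $\delta_1A,\dots,\delta_4A$ exist.
\end{Definition}

Suppose the form $-\ii[Z_j,A_\omega]$ on Schwartz functions is given by an element of $\M\cap\LL^2$. Then that element is $\delta_jA$. For $j=1,2$ this follows from the cyclicity of $\tau$, since in the pairing with $B$ one can replace $K_j$ by some $\Pi K_j\Pi$. For $j=3,4$ it follows by differentiating $\tau(\beta_a(A)\beta_a(B))=\tau(AB)$.

To regularize, let $\phi_k:=\big(1-\log(\mathsf N+1)/\log k\big)_+\in\A$ for $k\ge2$. Then $\phi_k\to\mathbf 1$ strongly, $\delta_3\phi_k=\delta_4\phi_k=0$, and
\begin{equation}\label{eq:parab}
\|\delta_1\phi_k\|_2^2+\|\delta_2\phi_k\|_2^2\le\frac2{\log^2k}\sum_{n<k}(n+1)\log^2\frac{n+2}{n+1}\longrightarrow0.
\end{equation}
Choose smooth probability densities $\eta_k$ supported in $|a|\le(k\|\phi_k\|_2)^{-1}$. Put
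\begin{equation}\label{eq:Ak}
A^{\eta_k}:=\int\eta_k(a)\beta_a(A)\,\dd a,\qquad A_k:=\phi_kA^{\eta_k}\phi_k.
\end{equation}

\begin{Lemma}\label{lem:approx}
For $A\in\M$ one has $A_k\in\A$ and $\En(A)\le\liminf\En(A_k)$. If $A\in\W$, then $\En(A-A_k)\to0$, and almost surely
\begin{equation}\label{eq:matrix}
\ii\langle\psi',(\delta_jA)_\omega\psi\rangle=\langle Z_j\psi',A_\omega\psi\rangle-\langle\psi',A_\omega Z_j\psi\rangle,\qquad\psi,\psi'\in\mathcal F.
\end{equation}
\end{Lemma}

\begin{proof}
Clearly $A_k\in\A$, $\|A_k\|\le\|A\|$, and $A_{k,\omega}\to A_\omega$ strongly. Hence $\tau(A_kB)\to\tau(AB)$ for $B\in\A$. So any weak limit point of $\delta_jA_k$ in $\LL^2$ is a weak derivative of $A$. This proves the inequality.

If $A\in\W$, testing against $\A$ gives
\[
\delta_jA_k=\phi_k(\delta_jA)^{\eta_k}\phi_k+(\delta_j\phi_k)A^{\eta_k}\phi_k+\phi_kA^{\eta_k}(\delta_j\phi_k).
\]
The first term tends to $\delta_jA$ in $\LL^2$, and the others tend to zero by \eqref{eq:parab}. Formula \eqref{eq:matrix} holds for $A_k$ and passes to the limit.
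\end{proof}

\section{The magnetic Fredholm module with disorder}\label{sec:fred}

\subsection{Summability properties}

For bounded $Y$ define
\[
\Phi(Y):=\frac12\int_\R R^{\ii s}\big(Y-FYF+\varepsilon R^{-1}YR^{-1}\big)R^{-\ii s}\,\frac{\dd s}{\cosh\pi s}.
\]
The measure $\dd s/\cosh\pi s$ has mass one. So $\Phi$ has norm at most $3/2$ with respect to each of the norms $\sigma_N$ and $\|\cdot\|_{(N)}$. The next lemma is a form of the factorization of divided differences used in \cite{LMSZ,MSX}.

\begin{Lemma}\label{lem:comm}
Let $U$ be bounded, and suppose that the form $R^{-1/2}[D,U]R^{-1/2}$ on $\mathcal F\otimes\C^4$ is given by a bounded operator $Y$. Then $[F,U]=\Phi(Y)$.
\end{Lemma}

\begin{proof}
Take eigenvectors of $D$ with eigenvalues $u,u'$, and put $r=\sqrt{u^2+\varepsilon}$, $r'=\sqrt{u'^2+\varepsilon}$. The corresponding matrix elements of the two sides agree, because
\[
\frac ur-\frac{u'}{r'}=\frac{u-u'}{r+r'}\Big(1+\frac{\varepsilon-uu'}{rr'}\Big),\qquad
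\frac{\sqrt{rr'}}{r+r'}=\frac12\int_\R\Big(\frac r{r'}\Big)^{\ii s}\frac{\dd s}{\cosh\pi s}.\qedhere
\]
\end{proof}

For $X\in\LL^2$, the matrix $\widehat X_\omega:=\Lambda^{-1/2}X_\omega\Lambda^{-1/2}$ is almost surely a compact operator (Lemma~\ref{lem:cwikel}). Since $\Lambda^{1/2}R^{-1/2}$ is bounded, we can define for $\mathbf X=(X_1,\dots,X_4)\in(\LL^2)^4$
\[
\Theta(\mathbf X):=\frac\ii{\sqrt2}\sum_{j=1}^4\Phi\big(R^{-1/2}(X_j\otimes\gamma_j)R^{-1/2}\big).
\]

\begin{Proposition}\label{prop:bound}
One has
\[
\|\Theta(\mathbf X)\|_{(N)}\le C\sum_j\|\widehat X_j\|_{(N)},\qquad
\E\,\nn(t;\Theta(\mathbf X))\le Ct^{-2}\sum_j\|X_j\|_2^2.
\]
If $A\in\W$, then $\dd A=\Theta(\delta_1A,\dots,\delta_4A)$ almost surely. In particular $\dd A_\omega$ is compact and
\begin{equation}\label{eq:weak}
t^2\,\E\,\nn(t;\dd A_\omega)\le C\En(A).
\end{equation}
\end{Proposition}

\begin{proof}
The first estimate, and its analogue for $\sigma_N$, follow from the bounds on $\Phi$. The analogue for $\sigma_N$ gives $\mathcal J_{4Ct}(\Theta(\mathbf X))\le C\sum_j\mathcal J_t(\widehat X_j)$. The second estimate now follows from Lemma~\ref{lem:cwikel}. The formula for $\dd A$ follows from \eqref{eq:matrix} and Lemma~\ref{lem:comm}.
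\end{proof}

The next estimate says that regularization does not increase the quantized differential, up to a small error. Such an argument is used for the Euclidean converse in \cite{FSZ}. Here the regularizing operators do not commute with $F$, and \eqref{eq:parab} controls the error.

\begin{Lemma}\label{lem:reg}
There are numbers $\epsilon_k\to0$ such that, for all $A\in\M$ and $N\ge1$, almost surely
\[
\|\dd A_{k,\omega}\|_{(N)}\le\|\dd A_\omega\|_{(N)}+\epsilon_k\|A\|\sqrt{1+\log N}.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:Ak}, $A_{k,\omega}$ is an average of operators $UA_\omega U^*$, where $U=\phi_kV(a)$ and $a\in\operatorname{supp}\eta_k$. We have $\|U\|\le1$ and
\[
[F,UA_\omega U^*]=U(\dd A_\omega)U^*+[F,U]A_\omega U^*+UA_\omega[F,U^*].
\]
It remains to estimate $\|[F,U]\|_{(N)}$.

The commutator $[G_j,V(a)]$ is a multiple of $V(a)$ with coefficient linear in $a$. Hence $[D,U]=\kappa\otimes V(a)$, where $\kappa$ is a finite matrix in the Landau and spinor indices, and
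\[
\|\kappa\|_\HS\le C\big(\|\delta_1\phi_k\|_2+\|\delta_2\phi_k\|_2+|a|\,\|\phi_k\|_2\big).
\]
This tends to zero uniformly for $a\in\operatorname{supp}\eta_k$. Now use Lemma~\ref{lem:comm} and $\|\kappa\otimes Y\|_{(N)}\le\|\kappa\|_\HS\|Y\|_{(N)}$, and apply Horn's inequality on the second factor $\ell^2(\N_0)$. This gives
\[
\|[F,U]\|_{(N)}\le C\|\kappa\|_\HS\,\big\|\Lambda^{-1/2}V(a)\Lambda^{-1/2}\big\|_{(N)}\le C\|\kappa\|_\HS\Big(\sum_{m<N}\frac1{m+1}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The Weyl law for smooth elements}

In this subsection $\equiv$ means equality modulo compact operators.

\begin{Lemma}\label{lem:calkin}
Let $B\in\A$. Almost surely, $[S,B_\omega]\equiv0$ and $[\Lambda^{\ii s},B_\omega]\equiv0$ for all $s\in\R$. Moreover $\|[h(\Lambda^2/L),B_\omega]\|\to0$ as $L\to\infty$, for all $h\in C_c^\infty(0,\infty)$.
\end{Lemma}

\begin{proof}
Let $B=\Pi B\Pi$. On $\Pi L^2(\R^2)\otimes\C^2$ consider
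\[
\mathcal D=\begin{pmatrix}0&\fb^-\\\fb^+&0\end{pmatrix},\qquad
\mathcal D^2=\begin{pmatrix}\Lambda^2&0\\0&\Lambda^2-1\end{pmatrix},\qquad
\operatorname{sgn}\mathcal D=\begin{pmatrix}0&S\\S^*&0\end{pmatrix}.
\]
This operator has compact resolvent, and $[\mathcal D,B_\omega]$ is bounded. Thus $\|[\e^{\ii s\mathcal D},B_\omega]\|=O(|s|)$. By Fourier inversion, $\|[f(\mathcal D/r),B_\omega]\|=O(1/r)$, uniformly for $f$ in bounded subsets of $C_c^\infty(\R)$. Taking $f(u)=h(u^2)$ proves the last claim.

Let $f$ be smooth with $f(0)=0$, and equal to $\operatorname{sgn}u$ or to $|u|^{\ii s}$ for $|u|\ge1$. A dyadic partition of unity writes $[f(\mathcal D),B_\omega]$ as a series of compact operators of norm $O(2^{-j})$. This proves the first two claims.
\end{proof}

\begin{Proposition}\label{prop:smooth}
If $A\in\A$, then $t^2\nn(t;\dd A_\omega)\to2\En(A)$ as $t\to0$, almost surely and in $L^1(\Omega)$.
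\end{Proposition}

\begin{proof}
\emph{Step 1: the principal part.} Let $X:=[D,A]=\frac\ii{\sqrt2}\sum_j\delta_jA\otimes\gamma_j$. The operator $R$ preserves the Landau levels, and $F$ changes them by at most one. So we can fix $\Pi$ such that $X$, $FX$, $XF$ and $FXF$ are supported in the range of $\Pi$. We work on this range, where every $P_m$ has the same finite rank.

By Lemma~\ref{lem:comm}, $\dd A=R^{-1/2}\Phi(X)R^{-1/2}$. Hence $\nn(t;\dd A_\omega)\le C_At^{-2}$ uniformly in $\omega$. It therefore suffices to prove almost sure convergence.

On the range of $\Pi$ we have $R^{-1}\equiv0$, $R^{\ii s}\equiv\Lambda^{\ii s}$, $\Lambda^{1/2}R^{-1/2}\equiv\mathbf 1$ and $[\Lambda^{\ii s},S]\equiv0$. By \eqref{eq:DKG},
\[
\Pi F\Pi\equiv F_0:=-\tfrac12\big(S\otimes(\gamma_3+\ii\gamma_4)+S^*\otimes(\gamma_3-\ii\gamma_4)\big).
\]
Put $\Sigma:=\frac12(X-F_0XF_0)$. By Lemma~\ref{lem:calkin}, the integrand in $\Phi(X)$ differs from $2\Sigma$ by a compact operator for each $s$. This difference is bounded and weakly measurable, with values in the separable space of compact operators. So its integral is compact, and
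\begin{equation}\label{eq:principal}
\dd A=\Lambda^{-1/2}(\Sigma+\mathsf K)\Lambda^{-1/2},\qquad\mathsf K\text{ compact}.
\end{equation}

Replacing $S$ by $\e^{\ii\theta}$ turns $F_0$ into $-\cos\theta\,\gamma_3+\sin\theta\,\gamma_4$. It turns $\Sigma$ into
\[
\Sigma(\theta)=\frac\ii{\sqrt2}\Big(\delta_1A\otimes\gamma_1+\delta_2A\otimes\gamma_2+(\sin\theta\,\delta_3A+\cos\theta\,\delta_4A)\otimes(\sin\theta\,\gamma_3+\cos\theta\,\gamma_4)\Big).
\]
Define a finite measure $\nu$ on $(0,\infty)$, with bounded support, by
\[
\int g\,\dd\nu:=\int_0^{2\pi}(\tau\otimes\Tr_{\C^4})\big(g(|\Sigma(\theta)|)\big)\frac{\dd\theta}{2\pi},\qquad g(0)=0.
\]
The Clifford relations give $\int y^2\,\dd\nu(y)=2\En(A)$.

\emph{Step 2: a Szeg\H o limit.} Let $0\le h\in C_c^\infty(0,\infty)$, and put $h_L:=h(\Lambda^2/L)$ and $T_L:=h_L\Sigma h_L$. Fix an integer $p\ge1$. By Lemma~\ref{lem:calkin} and $\|[h_L,S]\|\to0$, the operator $|T_L|^{2p}-h_L^{4p}|\Sigma|^{2p}$ has norm $o(1)$. Its rank is $O(L)$.

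Modulo compact operators, $S$ is unitary and commutes with $\Pi\A\Pi\otimes\mathrm{Mat}_4(\C)$. Hence $|\Sigma|^{2p}\equiv\sum_kB_kS_k$, where the finitely many $B_k$ are defined by $|\Sigma(\theta)|^{2p}=\sum_kB_k\e^{\ii k\theta}$. The product of $h_L$ with a fixed compact operator tends to zero in norm. So Lemma~\ref{lem:erg}(2) gives, almost surely and for all $p$ and $h$,
\[
\frac1L\Tr|T_L|^{2p}\longrightarrow\int_0^\infty h(r)^{4p}\,\dd r\int y^{2p}\,\dd\nu(y).
\]
The $T_L$ are uniformly bounded. Polynomial approximation therefore yields
\begin{equation}\label{eq:szego}
\frac1L\sum_ng(\mu_n(T_L))\longrightarrow\iint g\big(h(r)^2y\big)\,\dd r\,\dd\nu(y),\qquad g\in C_c(0,\infty).
\end{equation}

\emph{Step 3: removal of the cutoff.} For small $\zeta>0$ choose $h\le r^{-1/4}$, with equality on $[\zeta,\zeta^{-2}]$ and with $h=0$ on $(0,\zeta/2]$. Then $\|h_L\|\le(2/\zeta)^{1/4}$. Also $L^{1/4}\Lambda^{-1/2}-h_L$ is the sum of an operator of rank $O(\zeta L)$ and an operator of norm at most $\zeta^{1/2}$. By \eqref{eq:principal}, $\sqrt L\,\dd A-T_L$ is the sum of an operator of rank $O(\zeta L)$ and an operator of norm $O(\zeta^{1/4})+o(1)$.

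Fix $0<\rho<1$. For small $\zeta$ and large $L$ it follows that
\[
\nn(1+\rho;T_L)-C_A\zeta L\le\nn(L^{-1/2};\dd A)\le\nn(1-\rho;T_L)+C_A\zeta L.
\]
Divide by $L$ and let $L\to\infty$, using \eqref{eq:szego}. Then let $\zeta\to0$, and finally $\rho\to0$. The result follows because
\[
(\dd r\otimes\nu)\{r^{-1/2}y>u\}=u^{-2}\int y^2\,\dd\nu=2u^{-2}\En(A).\qedhere
\]
\end{proof}

In particular, $\Gamma_N(|\dd A_\omega|^2)\to2\En(A)$ almost surely for every $A\in\A$.

\subsection{The first Connes' formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Item} (2). The bound is \eqref{eq:weak}. For $0<\rho<1$ put $b(t):=\nn(\rho t;\dd(A-A_k))$. Then
\[
\nn((1+\rho)t;\dd A_k)-b(t)\le\nn(t;\dd A)\le\nn((1-\rho)t;\dd A_k)+b(t).
\]
Proposition~\ref{prop:smooth} and \eqref{eq:weak} give
\[
\limsup_{t\to0}\E\big|t^2\nn(t;\dd A)-2\En(A)\big|\le2\max_\pm\Big|\frac{\En(A_k)}{(1\pm\rho)^2}-\En(A)\Big|+\frac C{\rho^2}\En(A-A_k).
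\]
Let $k\to\infty$, using Lemma~\ref{lem:approx}, and then let $\rho\to0$. This proves the Weyl law.

Next, $\|\dd A_\omega\|\le2\|A\|$ gives
\[
\sigma_N(|\dd A|^2)=\int_0^{4\|A\|^2}\min\{N,\nn(\sqrt t;\dd A)\}\,\dd t.
\]
Replacing $\nn(\sqrt t;\dd A)$ by $2\En(A)/t$ turns this integral into $2\En(A)\log N+O(1)$. The $L^1$ norm of the error is at most
\[
1+\int_{1/N}^{4\|A\|^2}\E\big|\nn(\sqrt t;\dd A)-2\En(A)/t\big|\,\dd t=o(\log N).
\]

\emph{Item} (1). Let $A\in\M$ be arbitrary. By Lemma~\ref{lem:reg} and Proposition~\ref{prop:smooth}, almost surely and for all $k$,
\[
\sqrt{2\En(A_k)}\le\liminf_N\Gamma_N(|\dd A_\omega|^2)^{1/2}+\epsilon_k\|A\|.
\]
Lemma~\ref{lem:approx} now gives $2\En(A)\le\liminf\Gamma_N(|\dd A_\omega|^2)$. If $\En(A)<\infty$, item (2) gives almost sure convergence along a subsequence, and hence equality.

\emph{Item} (3). We first show that \eqref{eq:loglog} implies
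\begin{equation}\label{eq:limsup}
\limsup_N\Gamma_N(|\dd A_\omega|^2)\le C\En(A)\qquad\text{almost surely.}
\end{equation}
Let $X_j:=\delta_jA$ and $N_p:=2^{2^p}$. Write $\dd A=T_p'+T_p''$, where $T_p'$ is $\Theta$ applied to the truncations $X_j1_{[0,N_p]}(|X_j|)$. By Proposition~\ref{prop:bound} and Lemma~\ref{lem:low}, almost surely
\[
\limsup_p\frac{\|T_p'\|_{(N_p)}^2}{\log N_p}\le C\En(A).
\]
For the remainder put
\[
H_p:=\frac1{\log N_p}\int_{1/N_p}^1\nn(\sqrt t;T''_p)\,\dd t.
\]
Proposition~\ref{prop:bound} and \eqref{eq:loglog} give
\[
\sum_p\E H_p\le C\sum_j\sum_p\tau\big(|X_j|^21_{(N_p,\infty)}(|X_j|)\big)<\infty.
\]
Hence $H_p\to0$ almost surely.

Now $\sum_{n<N_p}\min\{\mu_n(T_p'')^2,1\}\le1+H_p\log N_p$, and $\mu_{2n}(\dd A)\le\mu_n(T_p')+\mu_n(T_p'')$. Therefore
\[
\sum_{n<N_p}\min\{\mu_n(\dd A)^2,1\}\le4\|T_p'\|^2_{(N_p)}+4+4H_p\log N_p.
\]
Since $\dd A_\omega$ is compact, the minimum affects only finitely many terms. Since $\log N_{p+1}=2\log N_p$, we obtain \eqref{eq:limsup}.

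The elements of $\W$ that satisfy \eqref{eq:loglog} form a vector space containing $\A$. Indeed, $u^2\log\log(\e^\e+u)$ is increasing and doubling, and the generalized singular numbers satisfy $\mu_{2s}(X+X')\le\mu_s(X)+\mu_s(X')$ \cite{FK}. So \eqref{eq:limsup} applies to $A-A_k$. By the triangle inequality for $\|\cdot\|_{(N)}$, almost surely and for all $k$,
\[
\limsup_N\Big|\Gamma_N(|\dd A_\omega|^2)^{1/2}-\sqrt{2\En(A_k)}\Big|\le C\En(A-A_k)^{1/2}.
\]
Letting $k\to\infty$ proves the convergence. The formula for $A,A'$ follows by polarization.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clean}]
When $\Omega$ is a point, $\delta_3=\delta_4=0$. By \eqref{eq:nabla}, $\En(A,A')=\ell^{-2}\tau(\nabla(A)^*\cdot\nabla(A'))$. Theorem~\ref{thm:main}(2) gives $(1)\Rightarrow(2)$ and the asymptotics. The implication $(2)\Rightarrow(3)$ is immediate, and Theorem~\ref{thm:main}(1) gives $(3)\Rightarrow(1)$. Formula \eqref{eq:DS} follows from Theorem~\ref{thm:main}(3).
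\end{proof}

\begin{Remark}[the effect of disorder]\label{rk:new}
Let $A=\Pi_0A\Pi_0\in\A$. Then $\delta_1A$ and $\delta_2A$ are off-diagonal in the Landau levels, while $\delta_3A$ and $\delta_4A$ are diagonal. So \eqref{eq:nabla} gives
\[
\En(A)=\ell^{-2}\tau(|\nabla A|^2)-\tfrac12\big(\|\delta_3A\|_2^2+\|\delta_4A\|_2^2\big).
\]
By ergodicity, \eqref{eq:DS} with $A'=A$ fails for every such $A$ that actually depends on $\omega$.
\end{Remark}

\subsection{Fermi projections}

The automorphisms $\alpha_k(A):=\e^{-\ii k\cdot x}A\,\e^{\ii k\cdot x}$ define a unitary group on $\LL^2$. Indeed, $\e^{-\ii k\cdot x}$ is the product of a unitary of $\M_B$ and a translation $V(a)$. The generators $\nabla_j$ of this group are given on $\A$ by \eqref{eq:nabla}.

Let $H_\omega=\mathsf N+\frac12+W_\omega$ with $W=W^*\in\M$, for instance a bounded ergodic potential. Let $\mathsf P:=1_{(-\infty,e_0]}(H)$. The operator $(\mathsf N+1)\mathsf P$ is bounded and $(\mathsf N+1)^{-1}\in\LL^2$, so $\mathsf P\in\LL^2$. Let $\nu_{\mathsf P}$ be the spectral measure of $\mathsf P$ for the group $\alpha$. In terms of kernels, $\dd\nu_{\mathsf P}(y)=2\pi\ell^2\,\E|\mathsf P_\omega(0,y)|^2\dd y$. Its second moment is, up to normalization, the squared localization length used in \cite{BES}.

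\begin{Corollary}\label{cor:fermi}
One has $\mathsf P\in\W$ if and only if $\int|y|^2\dd\nu_{\mathsf P}<\infty$. If $\int|y|^2\log\log(\e^\e+|y|)\,\dd\nu_{\mathsf P}<\infty$, then $\Tr_{\rm Dix}(|\dd\mathsf P_\omega|^2)=2\En(\mathsf P)$ almost surely.
\end{Corollary}

\begin{proof}
The operators $K_j\mathsf P=(K_j\mathsf P)\mathsf P$ lie in $\M\cap\LL^2$. Hence $\delta_1\mathsf P$ and $\delta_2\mathsf P$ exist and are bounded. If $\mathsf P$ is in the domain of the generators $\nabla_j$, then \eqref{eq:nabla} and duality provide $\delta_3\mathsf P$ and $\delta_4\mathsf P$. Conversely, if $\mathsf P\in\W$, then $\mathsf P$ is in that domain by Lemma~\ref{lem:approx}, because the generators are closed.

For the second claim it suffices to check \eqref{eq:loglog} for $X=\nabla_j\mathsf P$. Cut off $\mathsf P$ smoothly at $|y|\sim r$ in the spectral representation of $\alpha$. This gives $X=X'+X''$ with
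\[
\|X'\|\le cr,\qquad\|X''\|_2^2\le\int_{|y|>r}|y|^2\,\dd\nu_{\mathsf P}.
\]
The first bound holds because $X'$ is an integral of $\alpha_k(\mathsf P)$ against a function of $L^1$ norm $O(r)$. With $E:=1_{(2cr,\infty)}(|X|)$ we get $\|XE\|_2\le\frac12\|XE\|_2+\|X''\|_2$. Thus $\tau(|X|^2E)\le4\int_{|y|>r}|y|^2\dd\nu_{\mathsf P}$. Summing over $2cr=2^{2^p}$, $p\in\N$, gives \eqref{eq:loglog}.
\end{proof}

\subsection{Absence of an almost sure formula on the Sobolev space}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: the dynamical system.} Let $\Omega$ be the solenoid $\varprojlim\R^2/2^m\Z^2$ with its Haar measure. A point of $\Omega$ is a decreasing sequence of cosets $\mathcal L_m$ of $2^m\Z^2$ in $\R^2$, $m\ge0$. Let $\ft_a$ translate all of them by $a/(2\pi\ell)$. This is the action of a dense subgroup, so it is ergodic.

The half-open squares of side $2^m$ with lower left corner in $\mathcal L_m$ are called \emph{$m$-squares}. For $w\in\R^2$ and $m\ge1$, the \emph{digit} $\xi_m(w)\in\{0,1,2,3\}$ records the position of the $(m-1)$-square of $w$ inside the $m$-square of $w$. The digits of the origin are independent and uniform. Digits of index greater than $m$ are constant on $m$-squares. The $4^j$ points of $\mathcal L_m$ in an $(m+j)$-square realize each value of $(\xi_{m+1},\dots,\xi_{m+j})$ exactly once.

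\emph{Step 2: stationary point sets.} We proceed in stages $k=1,2,\dots$. At stage $k$ put
\[
J:=8^k,\qquad I:=4^J,\qquad p(u):=2^uJ,\qquad L_*:=p\big((J+1)^I\big).
\]
Choose integers $m_1>\dots>m_I>k$ with $m_{i-1}\ge m_i+L_*$. Choose them so large that the numbers $n_i:=4^{m_i-k}$ exceed those used at earlier stages.

For $w\in\R^2$ put $u_0:=0$, and define recursively, for $i=1,\dots,I$:
\begin{align*}
p_{i,r}&:=p\big(u_{i-1}+r(J+1)^{I-i}\big),\qquad0\le r\le J+1,\\
r_i&:=\text{the largest }r\in\{1,\dots,J\}\text{ with }\xi_{m_i+p_{i,r}}(w)\ne0,\text{ or }0\text{ if there is none},\\
u_i&:=u_{i-1}+r_i(J+1)^{I-i}.
\end{align*}
All $p_{i,r}$ lie in $[1,L_*]$. So step $i$ reads only digits with index in $(m_i,m_i+L_*]$. It follows that $u_{i-1}$ and the $p_{i,r}$ are constant on $(m_i+L_*)$-squares. The set
\[
\Xi_i:=\{w\in\mathcal L_{m_i}\mid r_i(w)=0\}
\]
is therefore stationary with density $4^{-m_i-J}$.

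From now on $r_i$, $u_i$ and $p_{i,r}$ are evaluated at $w=0$. The $r_i$ are independent and identically distributed, with
\[
\mathbb P(r_i=0)=4^{-J},\qquad\mathbb P(r_i=r)=\tfrac34\,4^{r-J}\quad(1\le r\le J).
\]
Hence $\sum_i4^{-r_i}$ has mean at least $3J/4$ and variance at most $5/4$. By the Chebyshev inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:LLN}
\sum_{i=1}^I4^{-r_i}\ge\frac J2\qquad\text{for all large }k.
\end{equation}

Let $L:=p(u_I)\ge J$. Since $u_i\le u_I<u_i+(J+1)^{I-i}$, we have
\[
p_{i,r_i}\le L<2L\le p_{i,r_i+1}\qquad\text{for every }i.
\]
Let $\square_{i,j}$ be the $(m_i+j)$-square of the origin, with $L\le j<2L$. On it, the digits of index $m_i+p_{i,r}$ with $r_i<r\le J$ are constant and equal to $0$. Those with $1\le r\le r_i$ vary freely. Consequently
\begin{equation}\label{eq:count}
\#(\Xi_i\cap\square_{i,j})=4^{j-r_i},\qquad L\le j<2L,\quad1\le i\le I.
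\end{equation}

\emph{Step 3: the projection.} Realize the second factor of $L^2(\R^2)$ as $L^2(\R,\dd q)$, with $G_1=q$ and $G_2=\ii\partial_q$. Choose a real $\varphi\in C_c^\infty(0,2)$ with $\sum_{j\in\Z}\varphi(q+j)^2=1$. For a function $f$ write $f_w:=V(2\pi\ell w)f$. Up to a phase, this is a translation by $-2\pi w_1$ and a modulation by $\e^{-2\pi\ii w_2q}$. So $\{\varphi_w\}_{w\in\mathcal L_0}$ is orthonormal. By Parseval's identity, $\{(G_l\varphi)_w\}_{w\in\mathcal L_0}$ is a Bessel sequence for $l=1,2$.

Let $e_n$ be the standard basis of the first factor, and define
\[
B_{k,i}:=\sum_{w\in\Xi_i}|e_{n_i}\otimes\varphi_w\rangle\langle e_{n_i}\otimes\varphi_w|,\qquad A:=\sum_{k,i}B_{k,i}.
\]
These are covariant projections. By \eqref{eq:tau} and stationarity, $\tau(B_{k,i})$ is a fixed constant times the density $4^{-m_i-J}$.

Clearly $\|[K_l,B_{k,i}]\|_2\le C\sqrt{n_i}\,\|B_{k,i}\|_2$. Next, $G_lV(a)-V(a)G_l$ is a real multiple of $V(a)$. Hence $[G_l,B_{k,i}]=B'-B'^*$, where
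\[
B':=\sum_{w\in\Xi_i}|e_{n_i}\otimes(G_l\varphi)_w\rangle\langle e_{n_i}\otimes\varphi_w|=B'B_{k,i},\qquad\|B'\|\le C.
\]
Thus $\En(B_{k,i})\le Cn_i4^{-m_i-J}=C4^{-k}/I$. The $n_i$ are distinct powers of $4$, so the derivatives of different $B_{k,i}$ are orthogonal in $\LL^2$. Therefore $\tau(A)<\infty$ and $\En(A)\le C\sum_k4^{-k}<\infty$.

\emph{Step 4: the lower bound.} Let $\varsigma:=\frac12(\gamma_1-\ii\gamma_2)$. The projection $\varsigma^*\varsigma=\frac12(\mathbf 1-\ii\gamma_1\gamma_2)$ commutes with $\varpi$. Fix a unit eigenvector $v$ of $\varpi$ in its range. Let $\psi:=e_n\otimes\varphi_w\otimes v$, with $n=n_i$ and $w\in\Xi_i$.

Since $A\psi=\psi$ and $\Pi_{n+1}A=0$, formula \eqref{eq:DKG} gives $\Pi_{n+1}(\dd A)\psi=(\fa^+\otimes\varsigma)R^{-1}\psi$. Hence
\[
\|(\dd A)\psi\|^2\ge(n+1)\|R^{-1}\psi\|^2\ge\frac{n+1}{\|R\psi\|^2}\ge\frac{cn}{n+|w|^2}.
\]
For $w\in\square_{i,j}$ the right-hand side is at least $c\,4^{-k-j}$.

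Consider all such $\psi$ with $w\in\Xi_i\cap(\square_{i,j}\setminus\square_{i,j-1})$, $L<j<2L$ and $1\le i\le I$. They are orthonormal, and there are at most $I4^{2L}\le N:=4^{3L}$ of them. By \eqref{eq:count}, each pair $(i,j)$ contributes $\frac34\,4^{j-r_i}$ vectors. With \eqref{eq:LLN} we obtain, for large $k$,
\[
\sigma_N(|\dd A_\omega|^2)\ge c\,(L-1)\,4^{-k}\sum_{i=1}^I4^{-r_i}\ge c\,L\,4^{-k}8^k\ge c\,2^k\log N.
\]
So $\sup_N\Gamma_N(|\dd A_\omega|^2)=\infty$ almost surely.
\end{proof}

\appendix

\section{Ergodic averages in the Laguerre basis}\label{appA}

We use the multiparameter pointwise ergodic theorem in the following form \cite[Theorem 7.2]{JKO}. If $f\in L^1(\Omega)$, then almost surely the functions $a\mapsto f(\ft_{ra}\omega)$ converge weakly in $L^1_{\rm loc}(\R^2)$ to $\E f$ as $r\to\infty$. The averages of $|f|$ over large centred balls are then bounded. So test functions with Gaussian decay are allowed as well.

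\begin{Lemma}\label{lem:erg}
\begin{itemize}
\item[$(1)$] If $0\le X\in L^1(\M,\tau)$, then $L^{-1}\sum_{m<L}y_m(X)\to\tau(X)$ almost surely.
\item[$(2)$] Let $B=\Pi B\Pi\in\M$ and $k\in\Z$. Almost surely, for all $h\in C_c(0,\infty)$,
\[
\frac1L\Tr\big(h(\Lambda^2/L)B_\omega S_k\big)\longrightarrow\delta_{k,0}\,\tau(B)\int_0^\infty h(r)\,\dd r.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Computing matrix elements and using $\fb^-P^z=zP^z$, one finds for $s>0$ and $k\ge0$
\begin{equation}\label{eq:antiwick}
(\fb^-)^k\e^{-s\Lambda^2}=\int_\C z^k\e^{-(\e^s-1)|z|^2}P^z\,\frac{\dd^2z}\pi.
\end{equation}

(1) Let $f:=y_0(X)$, so that $\E f=\tau(X)$. By covariance, Fubini's theorem and monotone convergence, almost surely
\[
\sum_my_m(X)\,\e^{-s(m+1)}=\int_\C\e^{-(\e^s-1)|z|^2}f(\ft_{-a_z}\omega)\frac{\dd^2z}\pi.
\]
By the ergodic theorem, $s$ times this quantity tends to $\tau(X)$ as $s\to0$. The terms are nonnegative, so the Hardy--Littlewood Tauberian theorem gives the claim.

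(2) Let $k\ge0$. The sequence $b_m:=\Tr(P_mB_\omega S^k)$ is bounded, and it vanishes for $m<k$. Apply \eqref{eq:antiwick} and the ergodic theorem to $f(\omega):=\Tr(P_0B_\omega P_0)$. This gives, almost surely,
\[
s^{1+k/2}\sum_{m\ge k}b_m\sqrt{\frac{m!}{(m-k)!}}\;\e^{-s(m+1)}\longrightarrow\delta_{k,0}\,\tau(B),\qquad s\to0.
\]
Let $b\in L^\infty(0,\infty)$ be a weak-$*$ limit point of the functions $r\mapsto b_{\lfloor Lr\rfloor}$ as $L\to\infty$. Taking $s=u/L$ yields
\[
\int_0^\infty b(r)\,r^{k/2}\e^{-ur}\,\dd r=\delta_{k,0}\,\tau(B)/u\qquad\text{for all }u>0.
\]
By uniqueness of the Laplace transform, $b$ is the constant $\delta_{k,0}\tau(B)$. This proves the claim for $k\ge0$. Negative indices reduce to this case, since $\Tr(P_mB_\omega(S^*)^k)$ is the complex conjugate of $\Tr(P_{m+k}B_\omega^*S^k)$.
\end{proof}

\section{Technical results concerning singular values}\label{appB}

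Recall that $\widehat X_\omega=\Lambda^{-1/2}X_\omega\Lambda^{-1/2}$. The first proof uses Cwikel's decomposition \cite{Cwikel}. Putting half of the weight on each side lets us apply it with exponent $4$ and avoid the critical exponent $2$.

\begin{Lemma}\label{lem:cwikel}
For $X\in\LL^2$, the matrix $\widehat X_\omega$ almost surely defines a compact operator, and
\[
\E\,\mathcal J_t(\widehat X)\le C\|X\|_2^2/t,\qquad t>0.
\]
\end{Lemma}

\begin{proof}
Let $0\le B\in\M$ and $W:=\Lambda^{-1/2}$. Put $B_i:=B1_{[2^i,2^{i+1})}(B)$ and $W_j:=W1_{[2^j,2^{j+1})}(W)$ for $i,j\in\Z$. For fixed $l$, the operators $B_iW_{l-i}$ have orthogonal ranges and orthogonal initial spaces. So their sum has norm at most $2^{l+2}$, and
\[
\Big\|\sum_{i+j\le k}B_iW_j\Big\|\le2^{k+3}.
\]
By \eqref{eq:tau}, the remaining part satisfies
\[
\E\Big\|\sum_{i+j>k}B_iW_j\Big\|_\HS^2=\sum_i\tau(B_i^2)\sum_{m+1\le16^{i-k-1}}(m+1)^{-1/2}\le\sum_i4^{i-k}\tau(B_i^2)\le4^{-k}\tau(B^4).
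\]
Hence $\E\,\nn(2^{k+4};BW)\le4^{-2k-3}\tau(B^4)$. It follows that $\E\,\nn(t;BW)\le Ct^{-4}\tau(B^4)$ for all $t>0$.

If $X\in\M\cap\LL^2$ has polar decomposition $X=u|X|$, then $\widehat X=(|X^*|^{1/2}W)^*\,u\,(|X|^{1/2}W)$. Therefore $\E\,\nn(t;\widehat X)\le Ct^{-2}\|X\|_2^2$. Integration gives the bound for $\mathcal J_t$.

A general $X\in\LL^2$ is the limit of its spectral truncations. Along a subsequence, all Laguerre matrix elements converge almost surely. Apply Fatou's lemma to the finite sections of the matrix, and then take the supremum over the sections. This gives the same bound for $X$. Finiteness of $\mathcal J_t$ for all rational $t>0$ implies compactness.
\end{proof}

\begin{Lemma}\label{lem:low}
Let $X\in\LL^2$ and $X^{(N)}:=X1_{[0,N]}(|X|)$. Almost surely,
\[
\limsup_{N\to\infty}\frac{\big\|\widehat{X^{(N)}}\big\|_{(N)}^2}{\log N}\le6\|X\|_2^2.
\]
\end{Lemma}

\begin{proof}
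Let $Y:=\widehat{X^{(N)}}$ and $E:=\sum_{m<N^6}P_m$. Since $\|\Lambda^{-1/2}(\mathbf 1-E)\|\le N^{-3/2}$ and $\|X^{(N)}\|\le N$, we have $\|Y-EYE\|\le2N^{-1/2}$. Hence $\|Y-EYE\|_{(N)}\le2$. By the inequality between the arithmetic and geometric means,
\[
\|EYE\|_\HS^2=\sum_{m,m'<N^6}\frac{\|P_mX^{(N)}_\omega P_{m'}\|_\HS^2}{\sqrt{(m+1)(m'+1)}}\le\sum_{m<N^6}\frac{y_m(|X|^2)+y_m(|X^*|^2)}{2(m+1)}.
\]
The claim follows from \eqref{eq:logmean}.
\end{proof}

\end{document}
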